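\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Bad}{\mathcal{B}_r}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{Weak solutions to a hypoelliptic Mean Field Games system with Hamiltonians of any power growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness for a kinetic Mean Field Games system with local couplings of arbitrary growth and a convex Hamiltonian that grows like $|p|^\gamma$, for every $\gamma\geq1$. This was known for Lipschitz and for quadratic Hamiltonians. When $\gamma>2$, compactness gives only a subsolution of the Hamilton-Jacobi-Bellman equation, which is determined only where the density is positive. We show that the value function is bounded, that the defect measure in its equation vanishes, and that the density is positive almost everywhere.
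\end{abstract}

\noindent\textbf{Key words.} MFG, hypoelliptic, superquadratic Hamiltonian.\quad\textbf{AMS.} 35Q89, 35H10, 35F21.

\section*{Introduction}
This paper concerns existence and uniqueness for the Mean Field Games (MFG) system
\begin{equation}\label{MFG}
\begin{cases}
-\partial_tu-\Delta_vu+v\cdot D_xu+H(D_vu)=F(t,x,v,m)&\text{in }(0,T)\times\R^d\times\R^d,\\
\partial_tm-\Delta_vm-v\cdot D_xm-\dv_v(mH_p(D_vu))=0&\text{in }(0,T)\times\R^d\times\R^d,\\
u(T)=G(x,v,m(T)),\quad m(0)=m_0.
\end{cases}
\end{equation}
Here $H$ is convex, $F$ and $G$ increase with the pointwise value of $m$, and $m_0$ is a probability density. The system models a continuum of agents who steer their acceleration and pay for crowding in phase space. The first equation is the Hamilton-Jacobi-Bellman (HJB) equation for the value $u$ of one agent. The second is the Fokker-Planck (FP) equation for the population. The noise acts on the velocity alone.

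The theory of MFG goes back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. For uniformly parabolic systems, Porretta \cite{P15,P17} built a theory of weak solutions which needs no growth condition on the couplings and allows $H$ to grow at most quadratically. Mimikos-Stamatopoulos \cite{MS} carried it over to \eqref{MFG} for Lipschitz and for quadratic Hamiltonians, and his paper is our starting point. For kinetic systems, Camilli \cite{Cam} treated $H=\frac12|p|^2$, and Ambrose, Griffin-Pickering and M\'esz\'aros \cite{AGM} treated general smooth Hamiltonians under a smallness condition. Other hypoelliptic MFG are studied in \cite{DF,JRWX}.

For superquadratic $H$ less is known, even in the parabolic case. Classical solutions have been obtained for couplings $m^a$ with $a$ below a threshold that depends on the dimension; see \cite{GPS,CG} and the survey in \cite{Gof}. Cardaliaguet, Graber, Porretta and Tonon \cite{CGPT} allow degenerate diffusion and power-like couplings, and Griffin-Pickering and M\'esz\'aros \cite{GM} use the same variational method for first order kinetic systems. In that method the HJB equation holds as an inequality, and $u$ is unique only on $\{m>0\}$.

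Our aim is to solve \eqref{MFG} for the whole range of exponents, with equality in both equations and with no restriction on the growth of the couplings. The assumptions and definitions are in Section \ref{sec:ass}. Condition [C] says that the growth of the couplings in $m$ is comparable at nearby points. The first theorem covers growth up to the quadratic one.

\begin{theorem}\label{thm1}
Assume [H1], [F], [G], [M] and one of the following:
\[\text{(a) $H$ is Lipschitz;}\qquad\text{(b) $H(p)\geq c|p|^2-C$ for some $c,C>0$;}\qquad\text{(c) [C] holds.}\]
Then \eqref{MFG} has exactly one distributional solution $(u,m)$. It is a weak solution, $m>0$ almost everywhere, and $m\in C([0,T];L^1)$ solves the FP equation in the renormalized sense \eqref{renorm}.
\end{theorem}

The second theorem is the main result.

\begin{theorem}\label{thm2}
Let $\gamma>2$. Assume [H2], [F], [G], [M], [C], and that $G(x,v,s)\to\infty$ as $s\to\infty$. Then \eqref{MFG} has exactly one weak solution $(u,m)$. The function $u$ is bounded and $m>0$ almost everywhere. Moreover, every relaxed solution coincides with $(u,m)$.
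\end{theorem}

For example, \eqref{MFG} has a unique weak solution in every dimension when $H=|p|^\gamma$ with any $\gamma>1$, $m_0$ is bounded, and $F(m),G(m)$ are any continuous, nonnegative, strictly increasing functions with $G$ unbounded.

Cases (a) and (b) are the two classes of \cite{MS}, where the lower bound in (b) is used to control $\|D_vu\|_2$ by $\|H(D_vu)\|_1$. In these cases Theorem \ref{thm1} removes the moment, Sobolev and positivity conditions on $m_0$ and the Lipschitz and decay conditions on $F,G$. It also gives uniqueness among distributional solutions, a point left aside in \cite{MS}. We do not revisit the Sobolev estimates of that paper. We leave three questions open: whether [C] can be dropped, whether the energy inequality \eqref{energy} is automatic when $\gamma>2$, and what happens for superquadratic $H$ that is not of power type.

The proof of Theorem \ref{thm1} follows the ideas of \cite{P15,MS}. Two of its steps fail when $\gamma>2$. An exponential change of unknown no longer prevents $H(D_vu)$ from concentrating, and the drift is no longer known to be in $L^2_{\loc}$, which is what gives $m>0$. One is left with
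\[-\partial_tu-\Delta_vu+v\cdot D_xu+H(D_vu)=F(\cdot,m)-\mu\]
for a measure $\mu\geq0$, and with a possible vacuum.

To prove Theorem \ref{thm2} we replace $u$ by the maximal subsolution. Testing the FP equation with functions of $u$ shows that $F(\cdot,m)$ acts on the level sets of $u$ almost like a bounded function. This gives De Giorgi estimates from above and from below, uniformly as the viscosity tends to zero. A stopping time argument then shows that $u$ is nearly flat at scale $r$ outside a set $\Bad$ with $|\Bad|=o(r^{\gamma/(\gamma-1)})$ and $\mu(\Bad)=o(1)$. Away from $\Bad$ the Hamiltonian is a small perturbation, and barriers built from the Kolmogorov kernel exclude both the defect and the vacuum.

Several tools are borrowed. Relaxed solutions and their uniqueness on $\{m>0\}$ are modelled on \cite{CGPT}. That a superquadratic term dominates the diffusion was used by Cardaliaguet and Silvestre \cite{CS} and, in De Giorgi's method, by Stokols and Vasseur \cite{SV}. The gain of integrability by comparison with the Kolmogorov operator is from \cite{PP,GIMV}. Our cylinders come from intrinsic scaling \cite{DiB}. Proposition \ref{defect} is in the spirit of Lipschitz truncation \cite{AF}, and it uses a variant of the resolvent regularization of \cite{MS}.

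\subsection*{Organization of the Paper}
Section \ref{sec:ass} lists the assumptions and definitions. In Section \ref{sec:quad} we construct relaxed solutions and prove Theorem \ref{thm1}. Section \ref{sec:super} contains the proof of Theorem \ref{thm2}. The Appendix solves the approximate problem and collects the standard facts (K1)--(K5) that we use.

\subsection*{Notation and Terminology}
We write $z=(x,v)$, $\xi=(t,z)$, $\Omega=(0,T)\times\R^{2d}$ and $X=(L^1+L^\infty)(\R^{2d})$. Unless a domain is shown, $\int$ is over $\R^{2d}$ and $\iint$ is over $\Omega$. From now on $D$, $\Delta$ and $\dv$ act in $v$ only, and
\[Y=\partial_t-v\cdot D_x,\qquad L=-Y-\Delta,\qquad L^*=Y-\Delta.\]
The Legendre transform of $H$ is $H^*$, and $\gamma'=\gamma/(\gamma-1)$. Equations hold in the sense of distributions, and suprema, infima and oscillations of $u$ are essential.

The operators $Y$ and $D$ commute with left translations for the group law
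\[(t,x,v)\circ(s,y,w)=(t+s,\,x+y-sv,\,v+w).\]
Left and right translations preserve Lebesgue measure. To \emph{mollify} means to average over small left translations. To \emph{mollify in space} means to use only translations by points $(0,y,w)$. Both operations commute with $Y$ and $D$, and $H(Du_\eps)\leq(H(Du))_\eps$ by Jensen's inequality. Finally, $\zeta_R(z)=\zeta(x/R^2,v/R)$, where $\zeta$ is a cutoff equal to $1$ near the origin. Thus $|L\zeta_R|+|D\zeta_R|\leq C/R$ for $R\geq1$.

\section{Assumptions/Definitions}\label{sec:ass}
Throughout, $H\in C^1(\R^d)$ is convex and $H\geq H(0)=0$, so that $H^*\geq0$. We use the following conditions.
\begin{itemize}
\item[{[H1]}] (At most quadratic growth) $|H_p|^2\leq C(1+H)$.
\item[{[H2]}] (Superquadratic growth) $C^{-1}|p|^\gamma-C\leq H(p)\leq C(1+|p|^\gamma)$, with $\gamma>2$.
\item[{[F]}] (Coupling) $F:\Omega\times[0,\infty)\to[0,\infty)$ is measurable, and it is continuous and strictly increasing in the last variable. For each $s$, $F(\cdot,s)\in(L^1+L^\infty)(\Omega)$.
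\item[{[G]}] (Terminal cost) $G:\R^{2d}\times[0,\infty)\to[0,\infty)$ is continuous, and nondecreasing in the last variable. For each $s$, $G(\cdot,s)\in X$.
\item[{[M]}] (Initial density) $m_0$ is a probability density and $M:=\|m_0\|_\infty<\infty$.
\item[{[C]}] (Comparability) For all $t,t',s$ and all $|z-z'|\leq1$,
\[F(t,z,s)\leq C(1+F(t',z',s)),\qquad G(z,s)\leq C(1+G(z',s)).\]
\end{itemize}

\begin{rmk}
Condition [H1] holds if $H$ is Lipschitz, or if it obeys the bounds in [H2] with $1\leq\gamma\leq2$. It implies $H\leq C(1+|p|^2)$, and hence $|b|^2\leq C(1+H^*(b))$. Condition [C] is automatic if $F$ and $G$ depend only on $m$. Together with [F] and [G], it implies that $F(\cdot,s)$ and $G(\cdot,s)$ are bounded for each $s$.
\end{rmk}

By \emph{data} we mean a pair of nonnegative functions $f\in(L^1+L^\infty)(\Omega)$, $g\in X$. With the Kolmogorov semigroup $P_t$ of the Appendix, we set $W[f,g](t)=P_{T-t}g+\int_t^TP_{s-t}f(s)\,ds$.

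\begin{definition}
A \emph{subsolution} with data $(f,g)$ is a function $0\leq u\in L^\infty(0,T;X)$ with $Du,H(Du)\in L^1_{\loc}(\Omega)$, such that $Lu+H(Du)\leq f$ in $\Omega$ and $(u(t)-g)_+\to0$ in $L^1_{\loc}$ as $t\uparrow T$.
\end{definition}

By (K2), a subsolution satisfies $u\leq W[f,g]$. Testing with cutoffs shows that $H(Du)\in L^1_{\loc}(\overline\Omega)$ and that $t\mapsto\int u(t)\chi$ has bounded variation for $\chi\in C_c^\infty$. So $u$ has weak traces $u(0),u(T)\in X$, with $u(T)\leq g$. If $Lu+H(Du)=f$, then $u\in C([0,T];L^1_{\loc})$, by (K2) applied to $\zeta_Ru$.

\begin{definition}
A \emph{flow} is a pair $(m,b)$ with the following properties: $m\in L^1(\Omega)$ is a narrowly continuous curve of probability measures on $[0,T]$, $m(0)=m_0$, $m(T)\in L^1$, $mH^*(b)\in L^1(\Omega)$, and $L^*m=\dv(mb)$. Its cost is
\[J(m,b;f,g)=\iint m\,(H^*(b)+f)+\int g\,m(T).\]
\end{definition}

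Since $H^*$ is superlinear, $mb\in L^1(\Omega)$ for every flow.

\begin{definition}
Given $(u,m)$, set $b=H_p(Du)$, $f=F(\cdot,m)$ and $g=G(\cdot,m(T))$. Suppose that $(m,b)$ is a flow and that $u$ is a subsolution with data $(f,g)$. We call $(u,m)$ a \emph{distributional solution} of \eqref{MFG} if $Lu+H(Du)=f$ in $\Omega$ and $u(T)=g$. We call it a \emph{relaxed solution} if
\begin{equation}\label{energy}
\int u(0)m_0\geq J(m,b;f,g).
\end{equation}
It is a \emph{weak solution} if it is both.
\end{definition}

\section{Relaxed solutions and Hamiltonians of at most quadratic growth}\label{sec:quad}
We first study the two equations separately. Then we construct a relaxed solution under the hypotheses of either theorem.

\subsection{Subsolutions of the Hamilton-Jacobi-Bellman equation}

\begin{lemma}\label{combine}
Let $Lu_i+H(Du_i)\leq f_i$ in an open set for $i=1,2$, with $u_i,Du_i,H(Du_i),f_i\in L^1_{\loc}$. Let $w=u_2-u_1$, and let $\Phi\in C^2(\R)$ be convex with $0\leq\Phi'\leq1$. Then $\bar u=u_1+\Phi(w)$ satisfies
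\[L\bar u+H(D\bar u)\leq f_1+\Phi'(w)(f_2-f_1)-\Phi''(w)|Dw|^2.\]
Moreover, $\bar u=\max(u_1,u_2)$ satisfies $L\bar u+H(D\bar u)\leq f_1\one_{\{w\leq0\}}+f_2\one_{\{w>0\}}$.
\end{lemma}
\begin{proof}
For smooth functions, use the chain rule, the identity $D\bar u=(1-\Phi')Du_1+\Phi'Du_2$ and the convexity of $H$. In general, mollify and apply Fatou's lemma. For the last claim let $\Phi(s)\to s_+$, keeping $\Phi=0$ on $(-\infty,0]$.
\end{proof}

Let $E(b,p)=H^*(b)+H(p)-b\cdot p$. This is nonnegative, and it vanishes only if $b=H_p(p)$.

\begin{lemma}\label{duality}
Let $u$ be a subsolution with data $(f,g)$, and let $(m,b)$ be a flow. Assume that there are $A\in L^1(\Omega)$ and $A_T\in L^1(\R^{2d})$ such that, for $|z-z'|\leq1$,
\begin{equation}\label{dom}
m(t,z)f(t,z')\leq A(t,z)+A(t,z'),\qquad m(T,z)g(z')\leq A_T(z)+A_T(z').
\end{equation}
Then
\begin{equation}\label{dual}
\int u(0)m_0+\iint mE(b,Du)\leq J(m,b;f,u(T)).
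\end{equation}
If \eqref{energy} also holds, then $b=H_p(Du)$ on $\{m>0\}$, and the following are true.
\begin{enumerate}
\item[(i)] There are $u^j\in C_c^\infty(\overline\Omega)$ with $(u^j,Du^j)\to(u,Du)$ a.e., $u^j(0)\to u(0)$ in $L^1(m_0)$, $u^j(T)\to g$ in $L^1(m(T))$, and
\[Lu^j+b\cdot Du^j\to f+H^*(b),\qquad E(b,Du^j)\to0\qquad\text{in }L^1(m\,d\xi).\]
\item[(ii)] Every subsolution $\bar u\geq u$ with the same data equals $u$ a.e.\ on $\{m>0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Mollify in space. Then $u_\eps$ is bounded together with its $z$-derivatives. By \eqref{dom} we have $mf_\eps\leq A+A_\eps$, so $f_\eps\to f$ in $L^1(m\,d\xi)$. In the same way $u_\eps(T)\to u(T)$ in $L^1(m(T))$, and by [M], $u_\eps(0)\to u(0)$ in $L^1(m_0)$.

The function $w=\zeta_Ru_\eps$ satisfies $Lw+H(Dw)\leq\zeta_Rf_\eps+C_\eps/R$. Extend it by $w(T)$ for $t>T$, where $Lw+H(Dw)$ is then bounded, and average over forward time shifts of size at most $\delta$. Let $\delta\to0$, then $R\to\infty$, then $\eps\to0$. A diagonal sequence $u^j$ converges to $u$ a.e.\ together with its gradient, its traces converge as above, and
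\[Lu^j+H(Du^j)\leq f^j,\qquad f^j\to f\text{ in }L^1(m\,d\xi).\]
Set $E^j=f^j+H^*(b)-Lu^j-b\cdot Du^j\geq E(b,Du^j)$. Testing the FP equation with $u^j$ gives
\[\int u^j(0)m_0+\iint mE^j=J(m,b;f^j,u^j(T)).\]
Fatou's lemma gives \eqref{dual}. Under \eqref{energy} we also get $\iint mE^j\to0$, and $u(T)=g$ on $\{m(T)>0\}$. This proves (i).

In (ii), $\bar u$ also satisfies \eqref{energy}. Construct $\bar u^j$ with the same parameters, so that $\bar u^j\geq u^j$. Test the FP equation with $\bar u^j-u^j$ on $[t,T]$. By (i), $\int(\bar u^j-u^j)(t)\,m(t)\to0$ uniformly in $t$. Fatou's lemma concludes the proof.
\end{proof}

\begin{rmk}\label{remdom}
If $H$ is Lipschitz, every flow has bounded drift. It is then bounded by (K4), and \eqref{dom} holds for all data. Under [C], distinguishing $s\leq s'$ from $s>s'$ gives
\begin{equation}\label{cross}
sF(t,z',s')\leq s'F(t,z',s')+Cs\,(1+F(t,z,s)),\qquad|z-z'|\leq1,
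\end{equation}
and similarly for $G$. So \eqref{dom} holds for the flow of one relaxed solution and the data of another.
\end{rmk}

\subsection{Degenerate Fokker-Planck equation}
The next two lemmas are kinetic versions of results of \cite{P15}. They are used only for Theorem \ref{thm1}.

\begin{lemma}\label{FP}
Let $(m,b)$ be a flow with $m|b|^2\in L^1(\Omega)$. Then $m\in C([0,T];L^1)$ and
\begin{equation}\label{entropy}
\sup_t\int m\log(1+m)+\iint\frac{|Dm|^2}{1+m}\leq C\Big(1+\iint m|b|^2\Big).
\end{equation}
If $\beta\in C^2([0,\infty))$ and $|\beta'(s)|+(1+s)|\beta''(s)|$ is bounded, then
\begin{equation}\label{renorm}
L^*\beta(m)-\dv(\beta'(m)mb)=-\beta''(m)\big(|Dm|^2+mb\cdot Dm\big).
\end{equation}
If in addition $b\in L^2_{\loc}(\Omega)$, then $m>0$ almost everywhere.
\end{lemma}
\begin{proof}
Mollify in space. We have $L^*m_\eps=\dv(mb)_\eps$ and $|(mb)_\eps|^2\leq m_\eps(m|b|^2)_\eps$. Testing with $\log(1+m_\eps)$ and using lower semicontinuity gives \eqref{entropy}. By Jensen's inequality,
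\[\frac{|Dm_\eps|^2}{1+m_\eps}\leq\Big(\frac{|Dm|^2}{1+m}\Big)_\eps,\]
so \eqref{renorm} follows by dominated convergence. Taking $\beta(s)=s/(1+s)$ and using (K2), we see that $t\mapsto m(t)$ is continuous locally in measure. By \eqref{entropy} and tightness it is continuous in $L^1$.

Now take $\beta(s)=(\delta+s)^p$ with $0<\delta,p<\frac12$. Then $s\beta'(s)\leq p\beta(s)$, and the right side of \eqref{renorm} is at least
\[p^{-1}\big|D\sqrt{\beta(m)}\big|^2-p\beta(m)|b|^2.\]
Since $(1+m)|b|^2\in L^1_{\loc}$, we can let $\delta\to0$ and then $p\to0$. We find that $\chi=\one_{\{m>0\}}$ satisfies $D\chi=0$ and $Y\chi\geq0$. So $\chi=\chi(t,x)$, and $\partial_t\chi\geq v\cdot D_x\chi$ for every $v$. Hence $\chi$ depends only on $t$. Since $\int m(t)=1$, we conclude that $\chi=1$.
\end{proof}

\begin{lemma}\label{pairing}
Assume [H1]. Let $(m,b)$ be a flow, and let $u\in C([0,T];L^1_{\loc})$ be a subsolution with data $(f,g)$. For $t\in[0,T)$ put
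\[J_t=\int_t^T\!\!\int m(H^*(b)+f)+\int u(T)m(T).\]
\begin{enumerate}
\item[(i)] If $Lu+H(Du)=f$ and $b=H_p(Du)$, then $\int u(t)m(t)\geq J_t$.
\item[(ii)] If $H\geq c|p|^2-C$, then $\int u(t)m(t)\leq J_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S(s)=k(1-e^{-s/k})$ and $h=S'(u)(f-H(Du)+|Du|^2/k)$. In case (i), mollification and Fatou's lemma give $LS(u)\geq h$. In case (ii) we have $Du\in L^2_{\loc}$, and so $LS(u)\leq h$. In both cases $S'(u)|Du|^2\in L^1_{\loc}(\overline\Omega)$.

Take $\beta(s)=ns/(n+s)$ in \eqref{renorm}. Since $|\beta''(s)|\leq2/(n+s)$, the right side tends to $0$ in $L^1$ as $n\to\infty$. Test with $\zeta_n^2S(u)$. This is justified by mollifying $S(u)$, because $S(u)$ and $\beta(m)$ are bounded and $\beta'(m)mb\in L^2$. With $\theta=n/(n+m)$, we obtain
\[\int\zeta_n^2S(u)\beta(m)\Big|_{t}-\int\zeta_n^2S(u)\beta(m)\Big|_{T}\ \geq\ \int_t^T\!\!\int\beta(m)S'(u)\,I_n+o(1)\]
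in case (i), and the opposite inequality in case (ii), where
\[I_n=\zeta_n^2\big(f+\theta b\cdot Du-H(Du)+|Du|^2/k\big)-4\zeta_nD\zeta_n\cdot Du.\]
In case (i), $b\cdot Du-H(Du)=H^*(b)\geq0$, so $I_n\geq-Ck(1+|b|^2)$. In case (ii) we may assume $J_t<\infty$, and $I_n\leq f+C(1+|b|^2)$ for all large $k$. Let $n\to\infty$ and then $k\to\infty$, using Fatou's lemma. In case (ii), finish with $b\cdot Du-H(Du)\leq H^*(b)$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{exist}
Under the hypotheses of Theorem \ref{thm1} or of Theorem \ref{thm2}, there is a relaxed solution with $u(T)=G(\cdot,m(T))$. Under those of Theorem \ref{thm1} it is a weak solution.
\end{proposition}
\begin{proof}
Let $H_n(p)=\min_q\{H(q)+n|p-q|\}$. This function is convex, Lipschitz and $C^1$. It equals $H$ where $|H_p|\leq n$, and $H_n^*=H^*$ on $\{|b|\leq n\}$. Let $(u_n,m_n)$ be given by Lemma \ref{approx} for $H_n$, $\min(F,n)$ and $\min(G,n)$. Denote its drift and data by $b_n,f_n,g_n$.

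\emph{Step 1: compactness.} For every $s>0$,
\begin{equation}\label{split}
f_n\leq F(\cdot,s)+m_nf_n/s,\qquad g_n\leq G(\cdot,s)+m_n(T)g_n/s.
\end{equation}
We have $0\leq u_n\leq W[f_n,g_n]$, and $P_t^*m_0$ is a probability density bounded by $M$. Taking $s=2M$ gives
\[J_n:=J(m_n,b_n;f_n,g_n)=\int u_n(0)m_0\leq C+\tfrac12J_n.\]
So $J_n$ is bounded. By \eqref{split}, the functions $f_n$, $g_n$ and $u_n(0)$ are bounded in $L^1+L^\infty$ and locally uniformly integrable. Also $m_nb_n$ is bounded in $L^1$, and $H_n(Du_n)$ is bounded in $L^1_{\loc}$. Testing with $\zeta_R$ shows that the measures $m_n(t)$ are tight.

By (K3), along a subsequence $m_n\to m$ in $L^1(\Omega)$ and $(u_n,Du_n)\to(u,Du)$ in $L^1_{\loc}(\Omega)$, and also a.e. Hence $b_n\to b=H_p(Du)$ a.e.\ and $f_n\to f=F(\cdot,m)$ in $L^1_{\loc}(\overline\Omega)$. As $H^*$ is superlinear, $m_nb_n\to mb$ in $L^1$. Therefore $m_n(t)\to m(t)$ narrowly, uniformly in $t$.

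The sequence $m_n(T)$ is uniformly integrable. Under [H1] this follows from \eqref{entropy}. In Theorem \ref{thm2} it follows from tightness and the bound on $\int g_nm_n(T)$, because $G\to\infty$ locally uniformly by [C]. So $(m,b)$ is a flow. Let $\pi_z$ be the Young measure of a subsequence of $m_n(T)$. Then $m(T,z)=\int s\,d\pi_z(s)$, and $g_n\rightharpoonup\bar g:=\int G(\cdot,s)\,d\pi_z(s)$ in $L^1_{\loc}$. We have $u\leq W[f,\bar g]$, and by Fatou's lemma $u$ is a subsolution with data $(f,\bar g)$.

Let $u_0$ be a weak limit of $u_n(0)$. Test $Lu_n\leq f_n$ with $(1-t/\tau)_+\chi(z)$, where $\chi\geq0$, and let $n\to\infty$ and then $\tau\to0$. This gives $u_0\leq u(0)$. Consequently
\begin{equation}\label{limen}
\int u(0)m_0\geq\iint m(H^*(b)+f)+I,\qquad I:=\int\!\!\int_0^\infty sG(z,s)\,d\pi_z(s)\,dz.
\end{equation}

\emph{Step 2: the HJB equation under [H1].} We use the classical exponential change of unknown; see \cite{P99} and the references there. Choose $\lambda$ with $H\leq\lambda(1+|p|^2)$, and let $S(s)=1-e^{-\lambda s}$. The right side of
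\[LS(u_n)=S'(u_n)\big(f_n-H_n(Du_n)+\lambda|Du_n|^2\big)\]
is bounded below. By Fatou's lemma, $LS(u)\geq S'(u)(f-H(Du)+\lambda|Du|^2)$. In particular $DS(u)\in L^2_{\loc}$. Let $T_k$ be smooth and concave, equal to the identity on $[0,k]$ and constant on $[2k,\infty)$. The chain rule for the nondecreasing function $T_k\circ S^{-1}$ gives
\[LT_k(u)\geq T_k'(u)(f-H(Du))-T_k''(u)|Du|^2\geq T_k'(u)(f-H(Du)).\]
Letting $k\to\infty$, we get $Lu+H(Du)=f$.

\emph{Step 3: the terminal condition.} We claim that $\int u(0)m_0\leq J(m,b;f,u(T))$. In case (b) this is Lemma \ref{pairing}(ii). Otherwise it follows from \eqref{dual} and Remark \ref{remdom}. Under [C], the second bound in \eqref{dom} for $\bar g$ is obtained by integrating \eqref{cross} for $G$ against $d\pi_z(s)\,d\pi_{z'}(s')$.

With \eqref{limen}, the claim gives $I\leq\int u(T)m(T)\leq\int\bar g\,m(T)$. On the other hand,
\[I-\int\bar g\,m(T)=\frac12\int\!\!\int_0^\infty\!\!\int_0^\infty(s-s')(G(z,s)-G(z,s'))\,d\pi_z(s)\,d\pi_z(s')\,dz\geq0.\]
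So all these inequalities are equalities. Hence $G(z,\cdot)$ is constant on the convex hull of the support of $\pi_z$, which gives $\bar g=G(\cdot,m(T))=:g$. Moreover \eqref{energy} holds, and $u(T)=g$ on $\{m(T)>0\}$.

Finally, let $\chi\in C_c^\infty$ with $0\leq\chi\leq G(\cdot,0)$. By comparison, $u_n\geq\chi-C_\chi(T-t)$ for large $n$. Since $G(\cdot,0)$ is continuous, $u(T)\geq G(\cdot,0)$. So $u(T)=g$ on $\{m(T)=0\}$ as well.
\end{proof}

\begin{lemma}\label{uniqm}
Under the hypotheses of Theorem \ref{thm1}, all weak solutions have the same density. Under those of Theorem \ref{thm2}, all relaxed solutions do.
\end{lemma}
\begin{proof}
This is the argument of Lasry and Lions. Given two solutions, let $J_{ij}=J(m_i,b_i;f_j,g_j)$. These costs are finite, because $m_if_j\leq m_1f_1+m_2f_2$, and likewise at time $T$. By \eqref{energy}, together with \eqref{dual} or Lemma \ref{pairing}(ii), we have $J_{jj}\leq\int u_j(0)m_0\leq J_{ij}$. Adding the two inequalities with $i\neq j$ gives
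\[\iint(m_1-m_2)(f_1-f_2)+\int(m_1(T)-m_2(T))(g_1-g_2)\leq0.\]
So $m_1=m_2$ in $\Omega$, and also at time $T$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence is given by Proposition \ref{exist}. Every distributional solution is a weak solution, by Lemma \ref{pairing}(i). Lemma \ref{FP} applies to it and gives $m>0$, since $|b|^2\leq C(1+H(Du))\in L^1_{\loc}$.

Two solutions have the same $m$ by Lemma \ref{uniqm}, and therefore the same data. By Lemma \ref{combine}, $\bar u=\max(u_1,u_2)$ is a subsolution. In cases (a) and (c), Lemma \ref{duality}(ii) gives $u_1=\bar u=u_2$. In case (b), Lemma \ref{pairing} gives $\int\bar u(t)m(t)\leq J_t\leq\int u_i(t)m(t)$, where $J_t<\infty$ is computed along $(m,b_i)$. The conclusion is the same.
\end{proof}

\section{Superquadratic Hamiltonian}\label{sec:super}
In this section the hypotheses of Theorem \ref{thm2} are in force. Fix a relaxed solution $(u_*,m)$, with data $(f,g)$.

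The subsolutions with these data lie below $W[f,g]$. They are closed under maxima, by Lemma \ref{combine}. They are closed under increasing limits, because their gradients are bounded in $L^\gamma_{\loc}$ and $H$ is convex. So there is a maximal subsolution, which we call $u$. Lemma \ref{duality} shows that $(u,m)$ is a relaxed solution and that $u=u_*$ on $\{m>0\}$. We set
\[b=H_p(Du),\qquad\mu=f-Lu-H(Du)\geq0.\]
We will prove that the Radon measure $\mu$ vanishes and that $m>0$.

\subsection{Boundedness of the value function}
Test the FP equation with $\eta S(u^j)$, where $u^j$ is as in Lemma \ref{duality}(i). Since $m|b|^{\gamma'}\in L^1$ and $E(b,Du^j)\to0$, the gradients $Du^j$ are bounded in $L^\gamma(m\,d\xi)$. They therefore converge in $L^2(m\,d\xi)$. We obtain, with $\nu=1$,
\begin{equation}\label{ito}
\begin{split}
\iint m\eta S'(u)(f+H^*(b))={}&\iint m\Big[\nu\eta S''(u)|Du|^2+2\nu S'(u)D\eta\cdot Du+S(u)(Y\eta+\nu\Delta\eta-b\cdot D\eta)\Big]\\
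&+\int m_0\,\eta(0)S(u(0))-\int m(T)\,\eta(T)S(g).
\end{split}
\end{equation}
Here $S\in C^2$ has bounded first and second derivatives. Either $\eta\equiv1$ and $S(0)=0$, or $\eta\in C_c^\infty(\overline\Omega)$ and $S$ is bounded. Other values of $\nu$ will come from rescaling.

By [H2] and convexity, $|b|^{\gamma'}+|Du|^\gamma\leq C(1+\min\{H^*(b),H(Du)\})$. Let $q=\min(\gamma',\gamma/2)>1$, and fix an integer $n$ with $(n-2)q\geq n$. For $0\leq\omega\leq1$ and $B\geq1$, Young's inequality gives
\begin{equation}\label{young}
B\omega^{n-2}(1+|b|+|Du|^2)\leq\tfrac12\omega^n\min\{H^*(b),H(Du)\}+CB^{q/(q-1)}\one_{\{\omega>0\}}.
\end{equation}
Below, $\sigma=1/(4d+2)$ is the exponent in (K2).

\begin{proposition}\label{bounded}
The function $u$ is bounded in $\Omega$.
\end{proposition}
\begin{proof}
Let $N(k)=\iint_{\{u>k\}}(1+m)$. Since $u\leq W[f,g]$, this is finite for large $k$ and tends to $0$. Take $k$ large, with $k>\sup G(\cdot,2M)$, and take $\delta\in(0,1)$. We write $B$ for any quantity of the form $C\delta^{-C}$ with $C$ independent of $k$.

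Let $\theta$ increase smoothly from $0$ to $1$ on $[k,k+\delta]$, and let $S'=\theta^n$ with $S(0)=0$. By Lemma \ref{combine}, $LS(u)\leq S'(u)f$. So (K2) gives
\begin{equation}\label{b1}
\int S(u(0))\leq I:=\iint S'(u)f+\int S(g),\qquad\|S(u)\|_{1+\sigma}\leq CI.
\end{equation}
Let $\mathcal E=\iint mS'(u)(f+\frac12H^*(b))+\int m(T)S(g)$, which is finite. We have $f\leq C+mf/(2M)$, and $m(T)>2M$ wherever $S(g)>0$. Hence $I\leq CN(k)+\mathcal E/(2M)$. By \eqref{ito} with $\eta\equiv1$ and \eqref{young}, $\mathcal E\leq BN(k)+MI$. Therefore
\begin{equation}\label{b2}
\mathcal E+I\leq BN(k).
\end{equation}

Next let $\vartheta$ increase smoothly from $0$ to $1$ on $[k+2\delta,k+3\delta]$, so that $\vartheta\leq S/\delta$. Identity \eqref{ito}, with $\vartheta$ in place of $S$, says that $w=m\vartheta(u)$ solves
\[L^*w=m\big(\vartheta''(u)|Du|^2-\vartheta'(u)(f+H^*(b))\big)+\dv\big(wb-2m\vartheta'(u)Du\big),\qquad w(0)=m_0\vartheta(u(0)).\]
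By \eqref{b1} and \eqref{b2}, the source, the flux and $w(0)$ have $L^1$ norms at most $BN(k)$. So $\|w\|_{1+\sigma}\leq BN(k)$ by (K2). Together with \eqref{b1}, this gives
\[\|(1+m)\one_{\{u>k+3\delta\}}\|_{1+\sigma}\leq BN(k).\]
By H\"older's inequality, $N(k+3\delta)\leq BN(k)^{1+\sigma/(1+\sigma)}$. Now apply (K5).
\end{proof}

\subsection{De Giorgi estimates and oscillation}
Fix open sets $U\Subset U_1\Subset\Omega$. Constants may depend on them. For $0<r<1$ set
\[K=r^{-\gamma'},\qquad\alpha=2-\gamma'\in(0,1),\qquad Q_R^r(\xi_0)=\xi_0\circ\{|t|<Rr^2,\ |x|<R^2r^3,\ |v|<Rr\},\]
and let $Q_R=Q_R^1(0)$. For $R\geq1$, the \emph{rescaling} with parameters $(r,R,\xi_0)$ is
\[\tilde u(t,x,v)=\frac{u\big(\xi_0\circ(Rr^2t,R^2r^3x,Rrv)\big)}{Rr^\alpha},\qquad\tilde H(p)=\frac{H(K^{1/\gamma}p)}{K},\]
with $\tilde m=m$, $\tilde b=rb$ and $\tilde f=f/K$ evaluated at the same point. It maps $Q^r_{\rho R}(\xi_0)$ to $Q_\rho$. Dropping the tildes, we have $b=H_p(Du)$ and
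\begin{equation}\label{scaled}
-Yu-\nu\Delta u+H(Du)=f-\mu,\qquad\nu=\frac1R\leq1,\qquad\frac{|p|^\gamma}{C}-\frac CK\leq H(p)\leq C|p|^\gamma+\frac CK.
\end{equation}
The relations \eqref{ito} and \eqref{young} and the maximality of $u$ are preserved, with uniform constants.

\begin{lemma}\label{DG}
Let $O'\Subset O\subset Q_2$ be open, and let $h\in(0,1)$. There is $\delta>0$ with the following property. Consider a rescaling with $r\leq\delta$ and $Q^r_{2R}(\xi_0)\subset U_1$, for which $\osc_{Q_2}u\leq2$ and $\iint_{Q_2}mf\leq|Q_2|$. Then, for every $k\in\R$ and either sign,
\[|O\cap\{\pm(u-k)>0\}|\leq\delta\quad\Longrightarrow\quad\pm(u-k)\leq h\ \text{ a.e.\ in }O'.\]
\end{lemma}
\begin{proof}
We may assume that $|u-k|\leq2$ in $Q_2$. Choose open sets $O'\subset O_s\subset O$, $0\leq s\leq1$, which decrease in $s$ and satisfy $\operatorname{dist}(O_{s'},\partial O_s)\geq c(s'-s)$ for $s<s'$. Put $A_s=O_s\cap\{\pm(u-k)>sh\}$. We write $B$ for any quantity $C(s'-s)^{-C}\geq1$.

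\emph{Step 1: two level set inequalities.} Let $\eta\in C_c^\infty(O_s)$ be a cutoff equal to $1$ on $O_{s'}$. Let $\theta(u)\in[0,1]$ be a smooth monotone function which is $0$ where $\pm(u-k)\leq sh$ and $1$ where $\pm(u-k)\geq\frac12(s+s')h$. Let $S'=\theta^n$, with $S=0$ where $\theta=0$, and put $\omega=\eta\theta(u)$. Then $0\leq\pm S(u)\leq2\theta(u)^n$. Use \eqref{ito} with the test function $\eta^n$, and then \eqref{young}. This gives
\begin{equation}\label{d1}
\iint_{A_{s'}}mf\leq B\iint_{A_s}m.
\end{equation}

Since $S'\geq0$ and $Du\in L^2_{\loc}$, the chain rule applies to the inequality $-Yu-\nu\Delta u+H(Du)\leq f$. Together with \eqref{young}, it shows that $w=\pm\eta^nS(u)\geq0$ satisfies
\[\mp Yw+\tfrac12\omega^nH(Du)\leq\nu\dv(\omega^nDu)+B(1+f)\one_{A_s}.\]
Integrating, we find $\|\omega^nDu\|_1+\|Dw\|_1\leq B\iint_{A_s}(1+f)$. Now subtract $\Delta w$ from both sides:
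\[(\mp Y-\Delta)w\leq\dv(\nu\omega^nDu-Dw)+B(1+f)\one_{A_s}.\]
The operator on the left is $L$ or $L^*$, so (K2) bounds $\|w\|_{1+\sigma}$. Since $w\geq\frac12(s'-s)h$ on $A_{s'}$, we get
\begin{equation}\label{d2}
|A_{s'}|\leq B\Big(\iint_{A_s}(1+f)\Big)^{1+\sigma}.
\end{equation}

\emph{Step 2: eliminating $f$.} Let $\underline F(\tau)=\inf_{U_1}F(\cdot,\tau)$. By [C], $\underline F\leq F\leq C(1+\underline F)$ on $U_1$. If $\underline F$ is bounded, then so is $f$, and \eqref{d2} and (K5) finish the proof. Otherwise, for $\Lambda\geq1$ let $\psi(\Lambda)=\sup\{\tau:\underline F(\tau)<\Lambda K\}$. For small $r$ we have $1\leq\psi(\Lambda)<\infty$, and the rescaled $f$ satisfies
\begin{equation}\label{order}
f\geq\Lambda\ \text{ where }m>\psi(\Lambda),\qquad f\leq C\Lambda\ \text{ where }m\leq\psi(\Lambda).
\end{equation}
In particular $\iint_{Q_2}m\leq\psi(1)|Q_2|+\iint_{Q_2}mf\leq C\psi(1)$.

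Fix an integer $\ell$ with $(1-1/\ell)(1+\sigma)>1$. Divide $[s,s']$ by equally spaced points $s=s_0<\dots<s_{\ell+2}=s'$, and let $B$ be a constant for which \eqref{d1} holds on each piece. Suppose that $a=|A_s|\in(0,1]$, and set
\[\Lambda=2Ba^{-1/\ell},\qquad\psi=\psi(\Lambda),\qquad M_i=\iint_{A_{s_i}}m.\]
By \eqref{order} and \eqref{d1},
\[M_{i+1}\leq\psi a+\frac B\Lambda M_i=\psi a+\frac12a^{1/\ell}M_i.\]
Hence $M_\ell\leq2\psi a+aM_0\leq C\psi a$. Using \eqref{order} and \eqref{d1} once more,
\[\iint_{A_{s_{\ell+1}}}f\leq C\Lambda a+\frac{BM_\ell}{\psi}\leq CBa^{1-1/\ell}.\]
The number $\psi$ has cancelled, which is why the growth of $F$ plays no role. By \eqref{d2},
\[|A_{s'}|\leq C(s'-s)^{-C}|A_s|^{(1-1/\ell)(1+\sigma)}.\]
By (K5), $|A_1|=0$ if $|A_0|$ is small.
\end{proof}

In the original variables, let $e=(1+m)f+|Du|^\gamma$. This function belongs to $L^1(U_1)$.

\begin{lemma}\label{osc}
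For every $\eps\in(0,1]$ there is $\delta>0$ with the following property. Let $r\leq\delta$, $R\geq1$ and $Q=Q^r_{2R}(\xi_0)\subset U_1$. If $\osc_Qu\leq2Rr^\alpha$ and $\iint_Qe\leq\delta K|Q|$, then
\[\osc_{Q^r_R(\xi_0)}u\leq\eps Rr^\alpha.\]
\end{lemma}
\begin{proof}
Suppose not. After rescaling and subtracting constants, we get solutions $u_j$ of \eqref{scaled} with $K_j\to\infty$, $|u_j|\leq1$ in $Q_2$, $\osc_{Q_1}u_j>\eps$, and
\[\iint_{Q_2}\big((1+m_j)f_j+|Du_j|^\gamma\big)\to0.\]
By \eqref{scaled}, the measures $\mu_j$ are locally bounded and
\[Lu_j=f_j-H_j(Du_j)-\mu_j+(\nu_j-1)\dv Du_j.\]
By (K3), a subsequence converges in $L^1(Q_2)$ to some $\bar u$, which satisfies $D\bar u=0$ and $Y\bar u\geq0$. Thus $\bar u=\bar u(t,x)$ is nondecreasing in each direction $(1,-v_0)$ with $|v_0|<2$. The same is true of its essential lower semicontinuous envelope $w$.

We claim that $w$ is also nonincreasing in these directions. Suppose that $\varphi(t,x)$ is smooth, that $w-\varphi$ has a strict local minimum equal to $0$ at $(t_0,x_0)$, and that $(\partial_t-v_0\cdot D_x)\varphi>0$ there. Let $\Phi=\varphi-|v-v_0|^4$. In a small ball $O$ around $(t_0,x_0,v_0)$ we have
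\[-Y\Phi-\nu_j\Delta\Phi+H_j(D\Phi)\leq0\qquad\text{for large }j.\]
Also $\Phi+\kappa<w$ on $\partial O$ for some $\kappa>0$. Cover $\partial O$ by finitely many small balls, and apply Lemma \ref{DG} with the lower sign in each. Since $u_j\to\bar u$ in measure, we get $\Phi+\kappa\leq u_j$ near $\partial O$ for large $j$. By Lemma \ref{combine}, replacing $u_j$ by $\max(u_j,\Phi+\kappa)$ in $O$ gives a subsolution. By maximality, $u_j\geq\Phi+\kappa$ in $O$. In the limit this contradicts $w(t_0,x_0)=\varphi(t_0,x_0)$.

So $w$ is a viscosity supersolution of $-(\partial_t-v_0\cdot D_x)w=0$. Its inf-convolutions are Lipschitz supersolutions, and so they are nonincreasing in the direction $(1,-v_0)$. This proves the claim.

These directions span $\R^{1+d}$, so $w$ equals a constant $c$. For small $s>0$, the monotonicity of $\bar u$ in an open cone bounds its essential upper limit at $(t,x)$ by $w(t+s,x)$. Hence $\bar u=c$. Lemma \ref{DG}, with both signs, now shows that $u_j\to c$ in $L^\infty(Q_1)$. This is a contradiction.
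\end{proof}

Extend $u$ by the constant $\|u\|_\infty$ for $t\geq T$. Given $\eps\in(0,1]$, call $\xi\in U$ \emph{good} if
\begin{equation}\label{good}
\osc_{Q_R^r(\xi)\cap\{t>0\}}u\leq\eps Rr^\alpha\qquad\text{for }R=1,2,4,\dots
\end{equation}
The remaining points of $U$ form an open set $\Bad$.

\begin{lemma}\label{bad}
For fixed $\eps$, we have $r^{-\gamma'}|\Bad|+\mu(\Bad)\to0$ as $r\to0$.
\end{lemma}
\begin{proof}
Let $\beta=(1+\alpha)/2$. For small $r$, the cylinders $Q_R^r(\xi)$ with $\xi\in U$ and $R\leq r^{-\beta}$ lie in $U_1$. Given $\xi\in\Bad$, let $R_0$ be the largest $R$ for which \eqref{good} fails. By Proposition \ref{bounded}, $R_0\leq Cr^{-\alpha}$. By Lemma \ref{osc},
\[\iint_{Q^r_{2R_0}(\xi)}e>\delta K|Q^r_{2R_0}(\xi)|.\]
Fix $N$ with $N(\beta-\alpha)>4d+2$. Among the dyadic $R\in[2R_0,r^{-\beta}]$, choose one that maximizes $R^{-N}\iint_{Q_R^r(\xi)}e$. This quantity is at least $cr^{N\alpha+4d+2}$ at $R=2R_0$, and at most $Cr^{N\beta}$ when $8R>r^{-\beta}$. So for small $r$ the chosen $R$ satisfies $8R\leq r^{-\beta}$. Since $|Q^r_R|$ is proportional to $R^{1+3d}$ and $N>1+3d$, we obtain
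\begin{equation}\label{doubling}
\delta K|Q_R^r(\xi)|\leq\iint_{Q_R^r(\xi)}e,\qquad\iint_{Q^r_{8R}(\xi)}e\leq8^N\iint_{Q^r_R(\xi)}e.
\end{equation}
Moreover, \eqref{good} holds for $8R$. Rescale with parameters $(r,4R,\xi)$, subtract a constant from $u$, and test \eqref{scaled} with a cutoff. In the original variables this gives
\[\mu(Q^r_{4R}(\xi))\leq\iint_{Q^r_{8R}(\xi)}f+CK|Q^r_R(\xi)|\leq C\iint_{Q^r_R(\xi)}e.\]

We have $Q_R^{-1}\subset Q_{2R}$ and $Q_R\circ Q_R\subset Q_{2R}$. So Vitali's argument selects disjoint cylinders $Q^r_{R_i}(\xi_i)$ among the chosen ones such that the $Q^r_{4R_i}(\xi_i)$ cover $\Bad$. Let $E_r$ be the union of the disjoint cylinders. Then
\[K|\Bad|+\mu(\Bad)\leq C\iint_{E_r}e.\]
By \eqref{doubling}, $|E_r|\leq C/K\to0$. Since $e\in L^1(U_1)$, the right side tends to $0$.
\end{proof}

\subsection{The defect measure}
For $\Lambda\geq1$ we use the resolvent
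\[\G h(t)=\int_0^\infty e^{-\Lambda s}P_sh(t+s)\,ds,\qquad(L+\Lambda)\G h=h.\]
It commutes with left translations, and its kernel is positive towards the future.

\begin{proposition}\label{defect}
We have $\mu=0$.
\end{proposition}
\begin{proof}
Rescale with parameters $(r,1,0)$, so that $\nu=1$, and keep the same names for all objects. Set $f=0$ for $t\geq T$. By \eqref{scaled} and convexity, $\bar H=\min(H,1)$ is Lipschitz, with a constant $C_1$ independent of $r$. We will fix a large $\Lambda$, independent of $r$, and we take $\eps=1/\Lambda$ in \eqref{good}. Define
\[\phi=\G\big(\Lambda u+\min(f,1)-\bar H(Du)\big),\qquad y=\phi-u.\]
Then $y=0$ for $t>T$. The jump of $u$ at time $T$ is upward, so $(L+\Lambda)y\geq\one_U\mu-(f-1)_+$ in $\{t>0\}$. By (K2),
\begin{equation}\label{lower}
\G(\one_U\mu)\leq y+\G\big((f-1)_+\big).
\end{equation}
We now use maximality to bound $y$ from above.

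\emph{Step 1: estimates near good points.} Let $O$ and $O'$ be the unions of the sets $\xi_0\circ Q_1$ and $\xi_0\circ Q_{1/2}$, respectively, over all good points $\xi_0$. Then $O'\Subset O$. If $\xi_0$ is good, there is a constant $c$ with $|u(\xi_0\circ\xi)-c|\leq C\eps(1+|\xi|)$ wherever $u$ is defined. The Gaussian bounds for $P_s$ and $DP_s$ then give
\begin{equation}\label{flat}
|y|\leq C/\Lambda,\qquad|D\phi|\leq C/\sqrt\Lambda\qquad\text{in }O.
\end{equation}
In Steps 1 and 2 the constants do not depend on $\Lambda$.

Let $\mathcal N$ be the complement in $\R^{1+2d}$ of the set of good points, and put
\[\Psi(\xi)=\frac{C_2}{\Lambda}\int_{\mathcal N}\varrho(\xi_1^{-1}\circ\xi)\,d\xi_1,\qquad\varrho(\xi)=(1+|\xi|^2)^{-d-2}.\]
Since $|D\varrho|+|L\varrho|\leq C\varrho$, left invariance gives $|D\Psi|+|L\Psi|\leq C\Psi$. Also $\Psi\leq CC_2/\Lambda$. If $\xi\in O\setminus O'$, then every $\xi_1$ with $\xi_1^{-1}\circ\xi\in Q_{1/2}$ belongs to $\mathcal N$. By \eqref{flat}, we can therefore fix $C_2$ so that $w:=y-\Psi\leq0$ in $O\setminus O'$.

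\emph{Step 2: $w\leq0$ in $O$.} Let $u_2=\phi-\Psi=u+w$. For $\Lambda$ large and $r$ small, \eqref{scaled} and \eqref{flat} give $H(Du_2)\leq1$ and $w\leq\frac12$ in $O$. Hence, in $O$ and for large $\Lambda$,
\begin{align*}
Lu_2+H(Du_2)&=\min(f,1)-\Lambda w+\bar H(Du_2)-\bar H(Du)-(L+\Lambda)\Psi\\
&\leq f-\Lambda w+C_1|Dw|.
\end{align*}
Apply Lemma \ref{combine} with $\Phi(s)=s_+^3/3$ for $s\leq\frac12$. If $\Lambda\geq C_1^2/8$, the function $\bar u=u+w_+^3/3$ satisfies
\[L\bar u+H(D\bar u)\leq f-w_+\big(\Lambda w_+^2-C_1w_+|Dw|+2|Dw|^2\big)\leq f\qquad\text{in }O.\]
It equals $u$ in $O\setminus O'$, so it extends by $u$ to a subsolution. By maximality, $w\leq0$ in $O$.

\emph{Step 3: conclusion.} Now $\Lambda$ is fixed. Let $U''\Subset U'\Subset U$ be fixed in the original variables. Integrate \eqref{lower} over $O\cap U'$, where $y\leq\Psi$. For small $r$, each good point $\xi_0\in U''$ has $\xi_0\circ Q_1\subset O\cap U'$. So the integral of the left side is at least $c\,\mu(U''\setminus\Bad)$, with $c=c(\Lambda)>0$.

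We have $\mathcal N=\Bad\cup U^c$. If $\xi\in U'$ and $\xi_1\notin U$, then $|\xi_1^{-1}\circ\xi|\geq c/r$. So $U^c$ contributes at most $Cr^3$ to $\Psi$ in $U'$. Returning to the original variables, we find
\[\mu(U''\setminus\Bad)\leq C\Big(K|\Bad|+Kr^3+\iint(f-K)_+\Big).\]
By Lemma \ref{bad}, the right side and $\mu(\Bad)$ tend to $0$ as $r\to0$. So $\mu(U'')=0$, and $U''\Subset\Omega$ was arbitrary.
\end{proof}

\subsection{Positivity of the density}

\begin{proposition}\label{positive}
The set $Z=\{m=0\}$ has measure zero.
\end{proposition}
\begin{proof}
We use the following principle. Let $O\Subset\Omega$ be open, and let $\phi$, $D\phi$ and $L\phi$ be bounded in $O$, with $\phi\leq u$ near $\partial O$. Then
\begin{equation}\label{vac}
L\phi+H(D\phi)\leq0\ \text{ a.e.\ in }\{\phi>u\}\setminus Z\quad\Longrightarrow\quad m=0\ \text{ a.e.\ in }\{\phi>u\}.
\end{equation}
Indeed, by Lemma \ref{combine}, replacing $u$ by $\max(u,\phi)$ in $O$ gives a subsolution with data $(f+C\one_Z,g)$. This change of data preserves \eqref{dom} and the cost of $(m,b)$. So Lemma \ref{duality}(ii) applies.

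\emph{Step 1: the vacuum spreads at good points.} Fix $a\in\R^d$, and let $\tau_r=(-3r^2,0,ra)$. We claim that there is $\eps>0$ such that, for small $r$ and every good $\xi$,
\begin{equation}\label{spread}
|Z\cap Q_1^r(\xi)|\geq\tfrac12|Q_1^r(\xi)|\quad\Longrightarrow\quad m=0\ \text{ a.e.\ in }Q_1^r(\xi\circ\tau_r).
\end{equation}
Rescale with parameters $(r,1,\xi)$, and let $Q^-=(-3,0,a)\circ Q_1$. Let $\phi_0=\G\one_{Z\cap Q_1}$, with $\Lambda=1$. Then $|D\phi_0|\leq C$, and $L\phi_0=-\phi_0$ outside $Z$. By positivity of the kernel, $\phi_0\geq2c$ in $Q^-$ for some $c=c(a,d)>0$. Since $\phi_0\leq\G\one_{Q_1}$, there is a dyadic $R_0=R_0(a,d)$ with $\phi_0<c$ outside $Q_{R_0/2}$.

In $O=Q_{R_0}$ take $\phi=\inf_Ou+\lambda(\phi_0-c)$. On $\{\phi>u\}\setminus Z$ we have $\phi_0>c$, and therefore
\[L\phi+H(D\phi)\leq-\lambda c+C\lambda^\gamma+C/K\leq0\]
for a fixed small $\lambda$ and all small $r$. If $\eps R_0<\lambda c$, then \eqref{good} gives $\phi>u$ in $Q^-$. Now \eqref{vac} proves \eqref{spread}.

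\emph{Step 2: the vacuum is open and independent of $v$.} Let $V$ be the largest open subset of $\Omega$ in which $m=0$ a.e. Let $Z_0\subset Z$ be compact, and choose $U$ to contain $Z_0+\{(0,0,sa):0\leq s\leq1\}$. Let $k=\lfloor1/r\rfloor$. For $j\leq k$, the $j$th power of $\tau_r$ in the group is $\tau_r^j=(0,0,jra)+O(r)$.

By continuity of translations in $L^1$, the density condition in \eqref{spread} holds at all $\xi\in Z_0$ outside a set of measure $o(1)$. The set of $\xi\in Z_0$ with $\xi\circ\tau_r^j\in\Bad$ for some $0\leq j<k$ has measure at most
\[k|\Bad|=o(r^{\gamma'-1})=o(1).\]
For every other $\xi\in Z_0$ we can apply \eqref{spread} $k$ times, which gives $\xi\circ\tau_r^k\in V$. Letting $r\to0$, we find that $Z_0+(0,0,a)\subset V$ up to a null set. With $a=0$, this shows that $Z=V$ up to a null set. With general $a$, it then shows that $V=V'\times\R^d$ for an open set $V'\subset(0,T)\times\R^d$.

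\emph{Step 3: the vacuum is empty.} Suppose that $V'$ contains a set $\{|t-t_0|\leq\delta,\ |x-x_0|\leq2\delta\}$, with $0<\delta<1$. Let $\chi\in C_c^\infty(\{|x|<\delta\})$ be a cutoff equal to $1$ on $\{|x|\leq\delta/2\}$. Take $\tau\in(0,\delta)$ and $R\geq1$. Let $\eta\in C_c^\infty((t_0-\tau,t_0+\tau/R))$ be a cutoff which is nondecreasing for $t\leq t_0$ and equals $1$ on $[t_0-\tau/2,t_0]$. Define
\[\phi_1=(\|u\|_\infty+2)\,\eta(t)\,\chi\big(x-x_0+(t-t_0)v\big)\,\chi(v/R).\]
The last two factors are annihilated by $Y$. Hence $L\phi_1+H(D\phi_1)\leq C_3$ for $t\leq t_0$, with $C_3$ independent of $\tau$ and $R$. For $t>t_0$ the support of $\phi_1$ lies in $V$. So \eqref{vac} applies to $\phi=\phi_1-C_3(t_0+\tau-t)$ in a large cylinder over $(t_0-\tau,t_0+\tau)$.

Fix $\tau$ with $2C_3\tau\leq1$. Then $\phi>u$ wherever all three cutoffs equal $1$. Letting $R\to\infty$, we conclude that $V$ contains
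\[\{t_0-\tau/2<t<t_0,\ \ |x-x_0+(t-t_0)v|<\delta/2\}.\]
For $t$ in this interval and any $x$, some $v$ satisfies the last inequality. By Step 2, $m$ vanishes on the whole slab $t_0-\tau/2<t<t_0$. This contradicts $\int m(t)=1$.
\end{proof}

\subsection{Existence and uniqueness for the superquadratic case}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(u_*,m)$ be any relaxed solution, and let $u$ be the maximal subsolution with the same data. We know that $u_*=u$ on $\{m>0\}$. By Proposition \ref{positive}, $u_*=u$ almost everywhere. By Propositions \ref{bounded} and \ref{defect}, $u$ is bounded and $Lu+H(Du)=F(\cdot,m)$.

By Lemma \ref{uniqm}, all relaxed solutions have the same $m$. They therefore have the same data and the same $u$. Proposition \ref{exist} provides a relaxed solution with $u(T)=G(\cdot,m(T))$. So there is exactly one relaxed solution, and it is a weak solution.
\end{proof}

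\section{Appendix}
\subsection{Technical results}

\begin{lemma}\label{approx}
Let $H$ be Lipschitz, and assume [M]. Let $F,G\geq0$ be bounded, measurable, and continuous in the last variable. Then \eqref{MFG} has a weak solution for which $u$ and $\sqrt{T-t}\,Du$ are bounded and \eqref{energy} holds with equality.
\end{lemma}
\begin{proof}
The set of fields $b$ with $\|b\|_\infty\leq\operatorname{Lip}H$ is convex, compact and metrizable in the weak-$*$ topology. Given such a $b$, use (K4) to solve the FP equation with drift $b$. Then solve the HJB equation with data $F(\cdot,m)$ and $G(\cdot,m(T))$, and map $b$ to $H_p(Du)$.

Suppose that $b_k\rightharpoonup b$. By compactness and uniqueness in (K4), $m_k\to m$ in $C([0,T];L^1)$. So the data converge boundedly and locally in measure. By (K3) and uniqueness, $Du_k\to Du$ in $L^1_{\loc}$. The map is therefore continuous, and the Schauder-Tychonoff theorem gives a fixed point. Equality in \eqref{energy} follows by pairing the Duhamel formulas for $u$ and $m$.
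\end{proof}

\subsection{Prerequisites}
Let $P_t$ be the Markov semigroup generated by $\Delta-v\cdot D_x$. It preserves Lebesgue measure and has a positive Gaussian kernel, with scale $t^{1/2}$ in $v$ and $t^{3/2}$ in $x$ \cite{Kol}. Statements (K1)--(K3) also hold for $P_t^*$ and $L^*$, with time reversed.
\begin{itemize}
\item[(K1)] For $1\leq q\leq p\leq\infty$,
\[\|P_th\|_p+\sqrt t\,\|DP_th\|_p+\sqrt t\,\|P_tDh\|_p\leq Ct^{-2d(1/q-1/p)}\|h\|_q.\]
\item[(K2)] Let $w\in L^\infty(0,T;X)$ satisfy $Lw\leq h+\dv j$, with weak terminal trace at most $w_T\in X$. Here $h,j\in L^1(0,T;X)$, and a finite measure may be added to $h$. Testing with $\zeta_RP^*_{s-t}\chi$, for $0\leq\chi\in C_c^\infty$, gives
\[w(t)\leq P_{T-t}w_T+\int_t^TP_{s-t}(h+\dv j)(s)\,ds,\]
with equality for solutions. If $w\geq0$, then (K1) gives
\[\|w\|_{L^{1+\sigma}(\Omega)}\leq C_T\big(\|w_T\|_1+\|h\|_1+\|j\|_1\big),\qquad\sigma=\frac1{4d+2}.\]
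A solution with $w_T,h\in L^1$ is continuous in time with values in $L^1$ if $j\in L^\infty(0,T;L^1)$. By the energy estimate, it is continuous with values in $L^1+L^2$ if $j\in L^2(\Omega)$.
\item[(K3)] Let $Lw_k=h_k+\dv j_k$ in an open set, where $w_k,j_k$ are bounded in $L^1_{\loc}$ and the measures $h_k$ are locally bounded. Then $(w_k)$ is precompact in $L^1_{\loc}$. If $j_k=0$, so is $(Dw_k)$. This follows from (K2) after a cutoff, because the kernel and its first velocity derivatives are integrable on bounded time intervals and smooth off the diagonal; compare the appendix of \cite{DL}.
\item[(K4)] For bounded $b$, the FP equation with initial datum $m_0$ has a unique solution in $L^\infty(0,T;L^1)$. It is nonnegative, bounded and of unit mass. For Lipschitz $H$ and bounded data, the HJB equation has a unique solution with $u$ and $\sqrt{T-t}\,Du$ bounded, and the comparison principle holds in this class. Both solutions are obtained from (K1) by contraction in Duhamel's formula. The FP solutions with $\|b\|_\infty\leq C$ are tight and satisfy $\|m(t)-P^*_\delta m(t-\delta)\|_1\leq C\sqrt\delta$. They are therefore precompact in $C([0,T];L^1)$.
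\item[(K5)] (Stampacchia \cite{St}) Let $a:[0,1]\to[0,\infty)$ be nonincreasing, and suppose that
\[a(s')\leq C(s'-s)^{-C}a(s)^{1+\kappa}\qquad\text{for all }s<s',\]
where $\kappa>0$. There is $\delta=\delta(C,\kappa)>0$ such that $a(0)\leq\delta$ implies $a(1)=0$.
\end{itemize}

\end{document}
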